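# The Complexity of Causal Compatibility in Networks of Independent Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network consists of observed parties that receive information from independent hidden sources. Its causal compatibility problem asks whether a given probability table can be generated in this way. We determine the complexity of this problem for every fixed network. It is in P, NP-complete, or complete for the existential theory of the reals (ETR), and an explicit combinatorial criterion tells the cases apart. In particular, the triangle and the bilocal network are ETR-complete, even on tables that have a quantum realisation. We also show that describing the classical tables of the triangle with $N$ outputs per party requires polynomials of degree $2^{\Omega(\sqrt N)}$.

**Keywords:** Causal compatibility, Network nonlocality, Latent variables, Existential theory of the reals, Computational complexity

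## 1. Introduction

Hidden common causes are the standard explanation for correlations between observers who do not communicate. Bell's theorem concerns a single such cause. Many situations involve several independent causes, each of which reaches only some of the observers. These are modelled by *networks*, also called correlation scenarios [7, 11], which are studied both in quantum information and in causal inference [9, 26]. The best-known examples are the *triangle*, where each pair of three parties shares a source, and the *bilocal* network that underlies entanglement swapping.

A typical compatibility question reads: "Given the joint distribution of three observed variables, can it be produced by three independent sources, each shared by two of the observers?" Nothing is assumed about the sources except their independence. For a Bell experiment, the corresponding question is membership in a polytope, and it is NP-complete. With several sources the set of explainable distributions is no longer convex, and general exact methods solve systems of polynomial equations. This leaves open whether polynomial equations are really needed, and for which networks.

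This article answers both questions. Table 1 in Section 3.3 shows the classification. A network either decomposes recursively into Bell-type experiments, and then its compatibility problem is in NP, or the problem is as hard as the whole *existential theory of the reals*.

### Related work

NP-completeness for correlation and Bell polytopes is due to Pitowsky [20] and Avis et al. [4]. Branciard et al. [7] and Fritz [11] embed Bell experiments into networks, which transfers this lower bound. We reuse Fritz's device of letting two parties output the same value. Rosset et al. [21] bound the number of values that a source needs, which yields the general upper bound. To our knowledge, no lower bound beyond NP-hardness was known for any fixed network.

The inflation technique [27] gives linear relaxations of the problem. Navascués and Wolfe [18] prove that they converge, and that they are exact for certain structures. Sachs et al. [22] derive complete constraints for a class of linear models that excludes the triangle. Numerical searches for models are developed in, e.g., [12].

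Several neighbouring problems are ETR-hard. These include satisfiability in probabilistic logics with multiplication [17], or with a causal graph given in the input [6]. Nonnegative matrix factorisation [25] is another example; it amounts to prescribing the size of a hidden variable. Our input contains no formula, graph or size bound.

From the work of Junges et al. [14] on parametric Markov chains we take the root problem that we reduce from. We also take the plan of shifting and rescaling polynomial constraints until they speak about the biases of independent coins. The use of inversions on a small range follows Abrahamsen et al. [1, 2]. We hide coins behind random keys as in the two-prover commitments of Ben-Or et al. [5], and we use the magic square of Mermin [16] and Peres [19] in its two-party form [3].

### Contributions

The main result is the trichotomy for all networks (Theorem 1). Its principal parts and consequences are as follows.

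- *Compatibility is ETR-complete for every network that is not Bell-like (Theorem 3).* This covers the triangle, all longer cycles, and the bilocal network. The difficulty is that the reduction must write down a complete table without knowing the solution that it encodes.
- *Compatibility is in NP for every Bell-like network (Theorem 2).* These networks are defined by forbidden subnetworks and may have many overlapping sources.
- *With measurement inputs, ETR-completeness holds as soon as two sources share a party (Corollary 1).*
- *For bipartite sources, hardness persists on quantum tables (Theorem 4).* Two entangled qubit pairs suffice.
- *Exact descriptions of the triangle need polynomials of degree $2^{\Omega(\sqrt N)}$ (Theorem 5).* This bound is unconditional.

## 2. Preliminaries

We write $[n]=\{1,\dots,n\}$. All reductions are polynomial-time many-one reductions.

### 2.1. Existential theory of the reals

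The class **ETR**, also written $\exists\mathbb R$, consists of the problems that reduce to deciding whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution [24]. It contains **NP** and is contained in **PSPACE** [8]. For a recent improvement to the counting hierarchy, see [15]. We use the following hard problem.

**Lemma 1** (from [14, problem mb4FEAS-c], based on [23]). *It is ETR-hard to decide whether a polynomial $f\in\mathbb Z[x_1,\dots,x_k]$ of degree at most four has a root in $[0,1]^k$.*

### 2.2. Graphs

The path and the cycle on $k$ vertices are $P_k$ and $C_k$. The graph $2K_2$ consists of two disjoint edges. The graph $P_6^2$ has vertex set $[6]$, and $i,j$ are adjacent if $|i-j|\in\{1,2\}$. A graph is *split* if its vertices can be partitioned into a clique and an independent set.

**Proposition 1** (from [10]). *A graph is split iff it has no induced $2K_2$, $C_4$ or $C_5$.*

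## 3. Networks

### 3.1. Fundamentals

**Definition 1** (Network). A *network* $\mathcal N$ consists of a finite nonempty set $V$ of *parties* and a family of nonempty subsets of $V$, the *sources*. The sources cover $V$, and none contains another.

A *table* for $\mathcal N$ is a joint distribution of finite-valued outputs $(Y_v)_{v\in V}$.

**Definition 2** (Classical table). A *model* assigns to each source $F$ a random variable $\lambda_F$ with finitely many values, all of positive probability. These variables are independent. Each output $Y_v$ is a function of $(\lambda_F)_{F\ni v}$. A table is *classical* if it is the output distribution of a model.

The usual definition also admits arbitrary probability spaces and randomised responses. This makes no difference.

**Proposition 2** (from [21]). *If a table with $d$ entries is generated by arbitrary independent sources and randomised responses, then it is generated by sources with at most $d+1$ values each and randomised responses. The same holds for conditional tables in which the parties receive inputs.*

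Once the sources are finite, the private randomness of a party is a random choice among finitely many response functions. It can be appended to any source of that party. We therefore use private coins freely when constructing models.

Every combination of source values has positive probability. Hence an identity between outputs that holds almost surely holds for all source values.

**Lemma 2.** *If two parties in a model always output a common value, then this value is a function of the sources they share.*

*Proof.* Any other source is missed by one of the two parties. Changing it therefore leaves the value unchanged. ∎

**Example 1.** For $k\ge3$, let $\Delta_k$ have $k$ parties and all sets of $k-1$ parties as sources. The triangle is $\Delta_3$. The table in which its three parties output one common fair bit is not classical, since no source can affect this bit.

### 3.2. Restrictions and Bell-like networks

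For nonempty $U\subseteq V$, the *restriction* $\mathcal N[U]$ has party set $U$. Its sources are the maximal sets of the form $F\cap U$, where $F$ is a source of $\mathcal N$.

**Lemma 3.** *A table is classical in $\mathcal N[U]$ iff its extension by constant outputs outside $U$ is classical in $\mathcal N$.*

*Proof.* A source $F\cap U$ is simulated by $F$. Conversely, assign each source $F$ of $\mathcal N$ to a source of $\mathcal N[U]$ containing $F\cap U$, and merge the variables assigned to the same source. ∎

The *graph* of $\mathcal N$ joins two parties if they share a source. The network is *conformal* if every clique of its graph lies in a source. Its sources are then exactly the maximal cliques, so we identify conformal networks with their graphs. Their restrictions are conformal and correspond to induced subgraphs.

**Example 2.** The network $P_4$ is the Bell experiment: the two outer parties record the measurement inputs of the inner ones [11]. Likewise, $P_5$ is the bilocal experiment in which the middle party has no input. The networks $\Delta_k$ are not conformal.

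**Definition 3** (Bell-like). A network is *Bell-like* if it is conformal and has no induced $C_4$, $C_5$, $P_5$ or $P_6^2$.

### 3.3. Problem statement

For a fixed network $\mathcal N$, the problem $\mathrm{Compat}(\mathcal N)$ asks whether a given table is classical. The input lists the output alphabets and all entries of the table, as fractions of binary integers.

**Theorem 1.** *If $\mathcal N$ is Bell-like and has no induced $P_4$, then $\mathrm{Compat}(\mathcal N)$ is in P. If $\mathcal N$ is Bell-like and has an induced $P_4$, then it is NP-complete. In all other cases it is ETR-complete.*

| Network | Special case: at most two parties per source | Complexity |
|---|---|---|
| Bell-like, no induced $P_4$ | forests of stars | in P (Thm 2) |
| Bell-like, with an induced $P_4$ | other forests without $P_5$ | NP-complete (Thm 2, Prop 3) |
| not Bell-like | graphs with a cycle or a $P_5$ | ETR-complete (Thm 3) |

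*Table 1: The complexity of causal compatibility for a fixed network.*

## 4. Compatibility in Bell-like Networks

This section establishes the first two rows of Table 1.

### 4.1. Upper bounds

**Theorem 2.** *For Bell-like $\mathcal N$, the problem $\mathrm{Compat}(\mathcal N)$ is in NP. It is in P if, in addition, $\mathcal N$ has no induced $P_4$.*

We treat split graphs by linear programming and reduce the general case to them. Both steps use a standard resampling argument, cf. [9, 11]. Let $\mu$ be a finite-valued random variable and $Y=\varphi(\mu)$. A *reservoir* for $\mu$ is an independent family $(\mu^y)_y$, where $y$ ranges over the support of $Y$ and $\mu^y$ has the law of $\mu$ given $Y=y$. If $Y'$ has the law of $Y$ and is independent of the reservoir, then $\mu^{Y'}$ has the law of $\mu$, and $\varphi(\mu^{Y'})=Y'$.

**Lemma 4.** *If $\mathcal N$ is conformal and split, then $\mathrm{Compat}(\mathcal N)$ is in NP.*

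*Proof.* Partition $V$ into a clique $K$ and an independent set $U$. By moving vertices to $K$, we may assume that $K$ is maximal. The sources are then $K$ and, for each $u\in U$, the set $F_u$ consisting of $u$ and its neighbours.

A *strategy* $f$ specifies each output in $K$ as a function of the outputs of its neighbours in $U$. Given a table $P$, define $P_f$ by drawing the outputs in $U$ independently from their marginals under $P$ and applying $f$. We claim that $P$ is classical iff it is a convex combination of the tables $P_f$.

For such a combination, let $F_u$ carry $Y_u$ and let $K$ carry the random strategy. Conversely, take a model of $P$. Replace each $\lambda_{F_u}$ by $Y_u$, and append a reservoir for $\lambda_{F_u}$ to the source $K$. The neighbours of $u$ lie in $K$, so they can use the reservoir entry indexed by $Y_u$. The table is unchanged, and conditioning on the source $K$ now gives some $P_f$.

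If $P$ has $d$ entries, then $d$ strategies suffice by Carathéodory's theorem. Each has polynomial size. We guess them and solve a linear program for their weights. ∎

Call a set $M\subsetneq V$ with $|M|\ge2$ *contractible* if there is $S\subseteq V\setminus M$ such that the sources meeting $M$ are exactly the sets $F\cup S$, for $F$ a source of $\mathcal N[M]$. Pick $v\in M$ and put $\mathcal N/M=\mathcal N[(V\setminus M)\cup\{v\}]$. The sources of $\mathcal N/M$ are $S\cup\{v\}$ and the sources of $\mathcal N$ disjoint from $M$.

**Lemma 5.** *Let $M$ be contractible. A table is classical in $\mathcal N$ iff*

1. *its marginal on $M$ is classical in $\mathcal N[M]$, and*
2. *it is classical in $\mathcal N/M$ when $v$ outputs the whole tuple $Y_M$.*

*Proof.* Given a model in $\mathcal N$, forgetting the parties outside $M$ yields (1). Merging the sources that meet $M$ yields (2).

Conversely, take models for (1) and (2). In the second, $Y_M$ is a function of the variable $\mu$ of the source $S\cup\{v\}$. Run the first model on the sources $F\cup S$, and append a reservoir for $\mu$ to one of them. The parties in $S$ see all these sources. They can thus compute $Y_M$ and use $\mu^{Y_M}$ in place of $\mu$. Take the remaining sources and the responses outside $M$ from the second model. This reproduces the table. ∎

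The next lemma is a variant of a result of Hoàng and Reed [13] on prime graphs. We give a direct proof.

**Lemma 6.** *A Bell-like network is split or has a contractible set.*

*Proof.* Suppose that it is not split. By Proposition 1, some edges $e_1,e_2$ induce $2K_2$. Let $S$ be an inclusion-minimal set, disjoint from both edges, whose removal separates them. Let $M_1,M_2$ be the resulting components containing $e_1,e_2$. By minimality, every vertex of $S$ has neighbours in both components.

The set $S$ is a clique. Otherwise, shortest paths through $M_1$ and $M_2$ between two nonadjacent vertices of $S$ form an induced cycle of length at least four. Such a cycle is $C_4$ or $C_5$, or contains an induced $P_5$.

Suppose that some $s\in S$ has a non-neighbour in $M_1$ and some $t\in S$ has a non-neighbour in $M_2$. By connectivity, $M_1$ has an edge $xa$ with $s$ adjacent to $a$ but not to $x$. Similarly, $M_2$ has an edge $cz$ with $t$ adjacent to $c$ but not to $z$. If we can choose $s=t$, then $x,a,s,c,z$ induce $P_5$. If we cannot, then $s$ is adjacent to all of $M_2$ and $t$ to all of $M_1$. In that case $x,a,t,s,c,z$, in this order, induce $P_6^2$.

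Hence one of the two components, say $M$, is completely joined to $S$. Every clique meeting $M$ lies in $M\cup S$. The maximal ones are therefore the sets $F\cup S$, with $F$ a maximal clique within $M$. ∎

*Proof of Theorem 2.* We use induction on $|V|$. Split networks are covered by Lemma 4. Otherwise, Lemmas 5 and 6 express the problem as a conjunction of two instances for smaller Bell-like networks. This proves membership in NP.

Now assume that there is no induced $P_4$. With one party, every table is classical. If the graph is disconnected, a table is classical iff it is the product of its marginals on the components and these are classical.

If the graph is connected, a vertex $v$ of maximum degree is adjacent to all others, cf. [28]. Indeed, otherwise there is an induced path $v,u,w$. Since $\deg v\ge\deg u$, some neighbour $y\neq u$ of $v$ is not adjacent to $u$. Then $y,v,u,w$ induce $P_4$ or $C_4$.

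Thus $v$ receives every source. It can compute all other outputs and sample its own from the conditional distribution. So a table is classical iff its marginal on $V\setminus\{v\}$ is classical in $\mathcal N[V\setminus\{v\}]$. These rules give a polynomial-time algorithm. ∎

### 4.2. Lower bound

The following is essentially known [4, 11, 20]. We include a short proof because it introduces the random keys used in Section 5.

**Proposition 3.** *If $\mathcal N$ has $P_4$ as a restriction, then $\mathrm{Compat}(\mathcal N)$ is NP-hard.*

*Proof.* By Lemma 3, it suffices to treat the path $X,A,B,Z$. We reduce from 3-colourability of a graph $(U,E)$ with $E\ne\emptyset$. Let $X=(u,x)\in U\times\{0,1\}$ and $Z=\{v,v'\}\in E$ be independent and uniform. Let $B$ consist of two pairs $\sigma^v,\sigma^{v'}\in\mathbb Z_3^2$, uniform subject to $\sigma^v_1-\sigma^v_0\ne\sigma^{v'}_1-\sigma^{v'}_0$. Let $A=\sigma^u_x$ if $u\in Z$, and let $A$ be a fresh uniform element of $\mathbb Z_3$ otherwise.

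Given a proper colouring, permute its colours uniformly at random to obtain $\chi$. Let the middle source carry $\chi$ and independent uniform keys $R_u\in\mathbb Z_3$, and let the outer sources carry $X$ and $Z$. The responses $A=R_u+x\chi(u)$ and $\sigma^v=(R_v,R_v+\chi(v))$ produce the table.

Conversely, take a model and fix a value of the middle source. For each $(u,x)$, fix a value of the left source giving $X=(u,x)$, and let $s(u,x)$ be the resulting output of $A$. For any edge, choose a value of the right source producing it. The output of $B$ does not depend on the left source, so it agrees with $s$ in all four positions. Hence $u\mapsto s(u,1)-s(u,0)$ is a proper colouring. ∎

## 5. Compatibility in All Other Networks

We turn to the last row of Table 1, which completes the proof of Theorem 1.

**Theorem 3.** *If $\mathcal N$ is not Bell-like, then $\mathrm{Compat}(\mathcal N)$ is ETR-complete.*

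### 5.1. ETR encoding

**Proposition 4.** *For every network $\mathcal N$, the problem $\mathrm{Compat}(\mathcal N)$ is in ETR.*

*Proof.* Let $P$ have $d$ entries. Introduce variables for a distribution $\mu_F$ on $[d+1]$ for each source, and for a conditional output distribution $r_v$ for each party. Require nonnegativity, normalisation, and
$$P(y)=\sum_{\lambda}\ \prod_F\mu_F(\lambda_F)\prod_{v}r_v\big(y_v\mid(\lambda_F)_{F\ni v}\big)\qquad\text{for all }y.$$
As $\mathcal N$ is fixed, the formula has polynomial size. It is correct by Proposition 2. ∎

### 5.2. Lower bounds

We first turn polynomial equations into equations between products of probabilities. We then build a table that enforces these equations.

#### 5.2.1. From polynomials to products of probabilities

**Definition 4** (Inversion system). An *inversion system* is a finite set of equations of the forms
$$u+v+w=0,\qquad(1+u)(1+v)=1,\qquad u=\theta.$$
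Here $u,v,w$ are real variables, not necessarily distinct, and each $\theta$ is a constant in $[-\frac14,\frac14]$. The system is *small* if, in every real solution, all variables lie in $[-\frac14,\frac14]$.

**Lemma 7.** *Let $g_1,\dots,g_s\in\mathbb Z[x_1,\dots,x_k]$ have degree at most four, and let their set $\mathcal Z$ of common real zeros lie in $[-1,1]^k$. In polynomial time one can compute a rational $\eta\in(0,\frac14)$ and a small inversion system whose solution set projects onto $\eta\mathcal Z$ in distinguished variables $u_1,\dots,u_k$. The number of equations is linear in the total bit length of the nonzero coefficients.*

*Proof.* Consider straight-line programs with the constant $0$ and the operations
$$(u,v)\mapsto-u-v,\qquad u\mapsto-\frac u2,\qquad u\mapsto\iota(u):=\frac{-u}{1+u}.$$
The result $w$ of a step is characterised by $u+v+w=0$, by $u+w+w=0$, or by $(1+u)(1+w)=1$, respectively. While all values have absolute value at most $\frac12$, every step is defined and at most doubles the largest absolute value.

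Negation, addition and halving take constantly many steps. So do squaring and multiplication, by the identities
$$u^2=-\iota\Big(\frac{\iota(u)+\iota(-u)}2\Big),\qquad uv=\frac{(u+v)^2-u^2-v^2}2.$$
The first holds for all $u\ne\pm1$, because the inner fraction equals $u^2/(1-u^2)$. Integer multiples are obtained by doubling, adding and negating.

Thus a program of linear length $L\ge1$, with inputs $u_0,\dots,u_k$, computes the homogeneous polynomials
$$h_r=u_0^4\,g_r(u_1/u_0,\dots,u_k/u_0)$$
whenever all its steps are defined. Take the equations of its steps, set each output to $0$, and add $u_0=\eta:=2^{-L-2}$.

In any solution, $(u_1,\dots,u_k)/\eta\in\mathcal Z$. The inputs then have absolute value at most $\eta$, so all values are bounded by $2^L\eta=\frac14$. Conversely, for a point of $\eta\mathcal Z$ the same bound shows that all steps are defined, and running the program gives a solution. ∎

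**Definition 5** (Link system). The unknowns of a *link system* are distributions $p_1,\dots,p_n$ on $\mathbb Z_3$ and $q_1,\dots,q_m$ on $\mathbb Z_2$, where $n\ge6$ and $m\geq1$. For each $j\in[m]$ there is one *link*, consisting of a first and a second equation
$$p_i(t)\,q_j(w)=c,\qquad p_{i'}(t')\,q_j(w')=c'.$$
The indices $i\ne i'$, the arguments $t,t',w,w'$ and the constants $c,c'\in[\frac19,\frac29]$ depend on $j$. A solution is *balanced* if all $p_i(t)$ lie in $[\frac14,\frac38]$ and all $q_j(w)$ are at most $\frac23$.

**Lemma 8.** *A small inversion system can be translated in polynomial time into a link system with linearly many distributions such that:*

1. *if the link system has a solution, so does the inversion system;*
2. *if the inversion system has a solution, the link system has a balanced one.*

*Proof.* For each variable $u$, introduce a distribution $p_u$, with the interpretation $p_u(0)=(2+u)/6$. Every link below uses a fresh $q$. To *identify* entries $a,a'$ of different distributions, add the link $a\,q(0)=\frac16$, $a'q(0)=\frac16$. It forces $a=a'$. Each equation of the inversion system gets a fresh distribution $r$ on $\mathbb Z_3$.

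- For $u+v+w=0$, identify $r(0),r(1),r(2)$ with $p_u(0),p_v(0),p_w(0)$. The normalisation of $r$ is the required equation.
- For $(1+u)(1+v)=1$, identify $r(0)$ with $p_u(0)$. Add the link $r(0)q(0)=\frac16$, $p_v(0)q(1)=\frac16$. The normalisation of $q$ reads $\frac1{2+u}+\frac1{2+v}=1$, which is the required equation.
- For $u=\theta$, take another fresh distribution $r'$ and identify all three entries of $r$ with $r'(0)$. This makes $r$ uniform. Add the link $r(0)q(0)=\frac16$, $p_u(0)q(0)=\frac{2+\theta}{12}$. It forces $q(0)=\frac12$ and $u=\theta$.

All constants lie in $[\frac7{48},\frac3{16}]\subseteq[\frac19,\frac29]$. Add unconstrained distributions until $n\ge6$. Claim (1) holds by construction.

For (2), give the entries representing variables their intended values, which lie in $[\frac7{24},\frac38]$. In each distribution on $\mathbb Z_3$, divide the remaining mass evenly among the unconstrained entries. These entries lie in the same interval. Each $q(0)$ is determined by the first equation of its link and lies in $[\frac49,\frac47]$. This is a balanced solution. ∎

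#### 5.2.2. The table of a link system

The idea is that a middle party $B$ receives a value $T\sim p_i$ from one source and a value $W\sim q_j$ from another. It reports one or both of them, and the other parties check that it is truthful. By choosing what to withhold, $B$ gives its report a distribution that reveals the product $p_i(t)q_j(w)$ but not the factors.

Let $\Omega=[3]^2$ be the cells of a square array. A *line* is a row or a column. The first two rows and the first two columns are the *check lines*. The *parity* of a set of bits is their sum in $\mathbb Z_2$. Summing a matrix by rows and by columns shows:

$$\text{if all check lines of }D\in\mathbb Z_2^{\Omega}\text{ are even, its third row and third column have equal parity.}\tag{1}$$

Fix a link system. A pair $(i,j)$ is *active* if $p_i$ occurs in link $j$. An active pair belongs to exactly one equation. Let $\ell(i,j)$ be the third row if this is the first equation of the link, and the third column if it is the second. For inactive pairs, let $\ell(i,j)$ be a check line, chosen so that all four check lines occur for each $j$. This is possible as $n\ge6$.

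**Definition 6** (Table of a link system). The table $Q$ is the law of $(X,A,B,C,Z)$ sampled as follows, with fresh randomness for each draw. The symbol $*$ means "withheld".

1. Draw $X\in\{0,1\}$, $Z\in\Omega$, $I\in[n]$ and $J\in[m]$ uniformly. Put $\ell=\ell(I,J)$.
2. Draw a *report* $(\hat T,\hat W)$. If $(I,J)$ is inactive, the report is $(*,0)$. If it is active with equation $p_I(t)q_J(w)=c$, the report has the law
$$\begin{array}{c|cccc}\text{report}&(t,w)&(t+1,*)&(t+2,*)&(*,w+1)\\\hline\text{probability}&c&\frac14&\frac14&\frac12-c\end{array}\tag{2}$$
3. If $\hat T=*$, put $\sigma=*$ and draw $a\in\mathbb Z_3$ uniformly. Otherwise draw $\sigma=(\sigma_0,\sigma_1)\in\mathbb Z_3^2$ uniformly subject to $\sigma_1-\sigma_0=\hat T$, and put $a=\sigma_X$.
4. If $\hat W=*$, put $\tau=*$. Otherwise draw $\tau\in\mathbb Z_2^{\ell}$ uniformly with parity $\hat W$. If $\tau\ne*$ and $Z\in\ell$, put $e=\tau_Z$. Otherwise draw $e\in\mathbb Z_2$ uniformly.
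5. Put $A=(I,a)$, $B=(I,J,\sigma,\tau)$ and $C=(J,e)$.

The alphabets of $A,B,C$ have sizes $3n$, $90nm$ and $2m$. The entries of $Q$ are affine functions of the constants of the link system and are computable in polynomial time. The report can be read off from $B$.

**Lemma 9.** *If the link system has a balanced solution, then $Q$ is classical in the path $X,A,B,C,Z$.*

*Proof.* The outer sources carry $X$ and $Z$. The source $\{A,B\}$ carries a uniform $I$, a value $T\sim p_I$, and an independent uniform key $R\in\mathbb Z_3$. The source $\{B,C\}$ carries a uniform $J$, a value $W\sim q_J$, and a matrix $D\in\mathbb Z_2^\Omega$. The matrix is uniform subject to having even check lines and a third row of parity $W$. By (1), its third column also has parity $W$. Put
$$A=(I,R+XT),\qquad C=(J,D_Z).$$

For an inactive pair, $B$ reports $(*,0)$. For an active pair $(i,j)$ with equation $p_i(t)q_j(w)=c$, it reports

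- $(T,W)$ if $T=t$ and $W=w$;
- $(*,W)$ if $T=t$ and $W\ne w$;
- $(T,*)$ if $T\ne t$ and $W=w$;
- $(T,*)$ with probability $\kappa_T$, and $(*,W)$ otherwise, if $T\ne t$ and $W\ne w$.

For $t'\ne t$, we choose $\kappa_{t'}\in[0,1]$ such that
$$p_i(t')\big(q_j(w)+\kappa_{t'}(1-q_j(w))\big)=\tfrac14.$$
This is possible because balance gives $p_i(t')q_j(w)\le\frac14\le p_i(t')$. The first three reports in (2) then have the required probabilities, and the only other report that occurs is $(*,w+1)$. Party $B$ outputs $\sigma=(R,R+T)$ unless $\hat T=*$, and $\tau=D|_\ell$ unless $\hat W=*$.

It remains to verify steps 3 and 4. Condition on $X,Z,I,J,T,W$ and the report. Then $R$ and $D$ are still independent and uniform on their ranges. Uniformity of $R$ gives step 3.

For step 4, flipping the four corners of a rectangle preserves the parity of every line, and hence the law of $D$. Such a flip can change any two given bits of $\ell$ and keep the third. Thus $D|_\ell$ is uniform given its parity. Every cell is a corner of some rectangle, so $D_Z$ is uniform. If $Z\notin\ell$, this rectangle can be chosen without corners on $\ell$, so $D_Z$ is also independent of $D|_\ell$. ∎

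**Example 3.** Take $t=0$ and $c=\frac16$. The choice $p_i=(\frac13,\frac13,\frac13)$, $q_j(w)=\frac12$ produces (2) with $\kappa_1=\kappa_2=\frac12$. So does $p_i=(\frac3{10},\frac7{20},\frac7{20})$, $q_j(w)=\frac59$, with $\kappa_1=\kappa_2=\frac5{14}$.

We prove the converse under weaker assumptions, so that it applies to several networks at once. A *weak model* consists of independent finite-valued variables $\gamma,\alpha,\rho$, with all values of positive probability, and functions
$$X(\rho),\qquad A(\gamma,\rho),\qquad B(\gamma,\alpha),\qquad C(\alpha,\rho),\qquad Z(\rho).$$

**Lemma 10.** *If $Q$ has a weak model, then the link system has a solution.*

*Proof.* Both $A$ and $B$ output $I$, so $I$ is a function of $\gamma$, as in Lemma 2. Likewise, $J$ is a function of $\alpha$.

For each $x\in\{0,1\}$, fix a value $\rho_x$ with $X(\rho_x)=x$, and let $s_x(\gamma)$ be the second component of $A(\gamma,\rho_x)$. For each $z\in\Omega$, fix a value $\rho'_z$ with $Z(\rho'_z)=z$, and let $D_z(\alpha)$ be the second component of $C(\alpha,\rho'_z)$.

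Every triple $(\gamma,\alpha,\rho)$ yields outputs in the support of $Q$, and $B$ does not depend on $\rho$. Substituting the values $\rho_x$ and $\rho'_z$ shows, for all $\gamma$ and $\alpha$,
$$\sigma\in\{*,\ (s_0(\gamma),s_1(\gamma))\},\qquad\tau\in\{*,\ D(\alpha)|_{\ell(I,J)}\}.\tag{3}$$

Fix $\alpha$. Each check line equals $\ell(I(\gamma),J(\alpha))$ for some $\gamma$. That pair is inactive, so $\tau$ is present and even. By (3), all check lines of $D(\alpha)$ are even. By (1), its third row and third column have a common parity $W(\alpha)$. Put $T(\gamma)=s_1(\gamma)-s_0(\gamma)$, and define
$$p_i(t)=\Pr[T=t\mid I=i],\qquad q_j(w)=\Pr[W=w\mid J=j].$$

Consider an active pair $(i,j)$ with equation $p_i(t)q_j(w)=c$, and condition on $I=i$, $J=j$. By (3), we have $\hat T\in\{*,T\}$ and $\hat W\in\{*,W\}$. The first report in (2) thus implies $(T,W)=(t,w)$, and each of the other three excludes it. Since $(I,T)$ and $(J,W)$ are independent,
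$$c=\Pr[T=t,\,W=w\mid I=i,\,J=j]=p_i(t)\,q_j(w).\qquad∎$$

#### 5.2.3. Distributing the table over a network

*Proof of Theorem 3.* Membership is Proposition 4. For hardness, take $f$ as in Lemma 1. The equations $f(x)=0$ and $x_l(1-x_l)=y_l^2$, for $l\in[k]$, are solvable iff $f$ has a root in $[0,1]^k$. All their real solutions lie in $[-1,1]^{2k}$. Apply Lemmas 7 and 8, and build $Q$. If $f$ has a root in $[0,1]^k$, then $Q$ has the model of Lemma 9. If it has none, then $Q$ has no weak model, by Lemma 10.

If $\mathcal N$ is not conformal, take a minimal clique $U$ that lies in no source. Then $|U|\ge3$, and every proper subset of $U$ lies in a source. Hence $\mathcal N[U]=\Delta_{|U|}$. By Lemma 3, it therefore suffices to treat $P_5$, $C_5$, $C_4$, $P_6^2$ and the networks $\Delta_r$.

In each case we assign components of $(X,A,B,C,Z)\sim Q$ to the parties. We check that the model of Lemma 9 can be run in the network, and that every model of the new table yields a weak model of $Q$. Throughout, the private coins of $B$ are part of the source $\{A,B\}$.

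- *$P_5$ and $C_5$.* The parties output $X,A,B,C,Z$ in order. Lemma 9 applies directly. In any model, let $\gamma$ and $\alpha$ be the sources $\{A,B\}$ and $\{B,C\}$, and let $\rho$ collect the others.

- *$C_4$.* The parties output $A,B,C,(X,Z)$ in cyclic order. The two sources of the last party can carry $X$ and $Z$. In any model, let $\rho$ collect these two sources.

- *$P_6^2$.* Parties $1,\dots,6$ output $X,A,B,B,C,Z$. The sources $123$, $234$, $345$, $456$ can play the roles of the four sources of the path. In any model, Lemma 2 shows that $B$ depends only on $\gamma=\lambda_{234}$ and $\alpha=\lambda_{345}$. Put $\rho=(\lambda_{123},\lambda_{456})$.

- *$\Delta_3$.* Parties $1,2,3$ output $(X,A,Z)$, $B$ and $(X,C,Z)$. The source $13$ can carry $(X,Z)$. In any model, Lemma 2 shows that $(X,Z)$ depends only on $\rho=\lambda_{13}$. Put $\gamma=\lambda_{12}$ and $\alpha=\lambda_{23}$.

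- *$\Delta_r$ with $r\ge4$.* Parties $1,2,3$ output as in $\Delta_3$, and every other party outputs the entire tuple. A triangle model runs on the three sources that omit $1$, $2$ or $3$, all of which the other parties receive. Conversely, in any model the tuple does not depend on a source that omits a party $v\ge4$, because $v$ outputs it. Fixing all these sources leaves a triangle model with the same law.

In every case, the table is classical iff $f$ has a root in $[0,1]^k$. ∎

### 5.3. Measurement inputs and quantum tables

In a network *with inputs*, each response may also depend on a private input of the party. The instance is then the table of output probabilities conditioned on the inputs. If the sources are pairwise disjoint, this is a product of Bell experiments. All other networks are hard.

**Corollary 1.** *If two sources of $\mathcal N$ share a party, then compatibility with inputs is ETR-complete.*

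*Proof.* The encoding of Proposition 4 extends to inputs. If $\mathcal N$ is not conformal, Theorem 3 applies with trivial inputs.

Otherwise, two maximal cliques intersect. Their union is not a clique, so it contains an induced path $A,B,C$. Give $A$ the input $X$ and $C$ the input $Z$. Make all other inputs, and the outputs of all other parties, trivial. Use the table $Q$ conditioned on $(X,Z)$. The model of Lemma 9 is a model with inputs. Conversely, a model with inputs yields a weak model by drawing $\rho=(X,Z)$ uniformly. ∎

In a *quantum model*, each source distributes a quantum state among its parties. The global state is the tensor product of these states, and each party measures the systems it receives. In experiments, one typically starts from such a model and asks whether its table is classical. This knowledge does not make the problem easier.

**Theorem 4.** *Suppose that $\mathcal N$ is not Bell-like and that every source has at most two parties. Then $\mathrm{Compat}(\mathcal N)$ remains ETR-hard when the input includes a quantum model of the table that uses only two maximally entangled qubit pairs and rational classical randomness.*

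*Proof.* The network has a restriction $P_5$, $C_5$, $C_4$ or $\Delta_3$. In these cases of the proof of Theorem 3, a single party outputs $B$ and a single party outputs $C$. It thus suffices to give a quantum model of $Q$ in the path for every link system, solvable or not.

We modify the model of Lemma 9. Let $T$ be uniform. Given $J=j$, replace $W$ by two independent bits with $\Pr[W_1=w]=3c$ and $\Pr[W_2=w']=3c'$, in the notation of Definition 5. If $W_1=W_2$, use the matrix $D$ as before. Otherwise, $B$ and $C$ use the state $\frac12\sum_{b\in\{0,1\}^2}|b\rangle|b\rangle$ and the following array of Pauli observables:
$$\begin{pmatrix}\mathsf I\otimes\mathsf Z&\mathsf Z\otimes\mathsf I&\mathsf Z\otimes\mathsf Z\\\mathsf X\otimes\mathsf I&\mathsf I\otimes\mathsf X&\mathsf X\otimes\mathsf X\\\mathsf X\otimes\mathsf Z&\mathsf Z\otimes\mathsf X&(-1)^{W_1}\,\mathsf Y\otimes\mathsf Y\end{pmatrix}.$$
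These matrices are real, symmetric and traceless. Two of them commute if they share a line and anticommute otherwise. The product along a check line is the identity. Along the third row it is $(-1)^{W_1}$ times the identity, and along the third column it is $(-1)^{W_1+1}=(-1)^{W_2}$ times the identity.

Party $B$ measures the three observables on $\ell(I,J)$, and $C$ measures the one in cell $Z$. They read the eigenvalue $(-1)^e$ as the bit $e$. Outcomes with projectors $\Pi$ and $\Pi'$ have joint probability $\operatorname{tr}(\Pi\Pi')/4$. Hence the bits of $B$ are uniform subject to their parity. This parity is $0$ on a check line, $W_1$ on the third row, and $W_2$ on the third column. The bit of $C$ agrees with that of $B$ if $Z\in\ell$. Otherwise, by anticommutation, it is uniform and independent of the bits of $B$.

These are the only properties of $D|_\ell$ and $D_Z$ used in Lemma 9. Let $B$ apply the reporting rule to $W_1$ for a first equation and to $W_2$ for a second one. The rule produces (2), since $\frac13\cdot3c=c\le\frac14\le\frac13$, and likewise for $c'$. So the table is $Q$. All classical probabilities are rational and computable in polynomial time. ∎

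### 5.4. The degree of exact descriptions

For fixed alphabets, the classical tables form a semialgebraic set [21]. For a Bell experiment, the conditional tables are described by linear inequalities. The triangle behaves very differently.

**Theorem 5.** *Suppose that a Boolean combination of polynomial equations and inequalities with real coefficients defines the classical tables of $\Delta_3$ with $N$ outputs per party. Then one of its polynomials has degree $2^{\Omega(\sqrt N)}$.*

*Proof.* Apply Lemma 7 to the equations $x_1^2+y^2=1$ and $x_{l+1}=x_l^2$, for $l\in[k]$. Add the equations $u_1=\theta$ and $u_{k+1}=\theta'$, with parameters $\theta,\theta'\in[-\frac14,\frac14]$. The system is small and has $O(k)$ equations.

The correctness of Lemmas 8–10 does not depend on the constants being rational. We thus obtain triangle tables $Q_{\theta,\theta'}$ that are affine in $(\theta,\theta')$ and have $O(k^2)$ outputs per party. They are classical exactly on the arc
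$$|\theta|\le\eta,\qquad\theta'=\eta\,(\theta/\eta)^{2^k}.$$
Choose $k=\Omega(\sqrt N)$ so that the alphabets fit, and pad them with outputs of probability zero.

Substitute $Q_{\theta,\theta'}$ into the given polynomials, and discard those that become identically zero. At each point of the arc, one of the others vanishes. Otherwise, nearby points off the arc would satisfy the same sign conditions and be classical. Hence some nonzero polynomial vanishes at infinitely many points of the arc. It is then divisible by $\theta'-\eta(\theta/\eta)^{2^k}$ and has degree at least $2^k$. An affine substitution does not increase degrees, so the same bound holds for the original polynomial. ∎

## 6. Conclusions

We have classified causal compatibility for all fixed networks. Bell-like networks admit short certificates built from deterministic strategies. Every other network can encode arbitrary polynomial equations, and so has no polynomial-time verifiable certificates unless NP = ETR.

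Our lower bounds concern exact compatibility, and they use entries of probability zero to keep the middle party truthful. We do not know whether the triangle remains ETR-hard on strictly positive tables. It also remains open whether the trichotomy extends to causal structures in which observed variables influence one another directly.
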